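\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{rethm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{recor}[1]
  {\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{Optimal Clique Aggregation for\\Bounded Twin-Width and Beyond}
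\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Basu, Jain, Kaplan, \L\k{a}cki, and Sullivan proposed to summarize the
cliques of a graph by an \emph{$\eps$-aggregator}, a family of vertex sets of
edge density at least $1-\eps$ such that every clique lies in one of them.
Bourneuf, Crane, McKellips, Sullivan, and Thomass\'e constructed aggregators of
polynomial size for graphs of bounded VC-dimension. They asked whether, given a
contraction sequence of width $k$, an aggregator can be computed in time
$f(k)n^{g(1/\eps)}$.

We answer this question positively, and we do not need the contraction
sequence. On every graph class with almost linear neighborhood complexity we
compute an $\eps$-aggregator of size $n^{\floor{1/\eps}+o(1)}$ in time
$O(n^{\floor{1/\eps}+5})$. This includes all classes of bounded twin-width or
merge-width and all monadically stable classes. A member that contains a given
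clique can be found in time $O(n^5)$ for every fixed $\eps$. Whenever $1/\eps$
is not an integer, we determine the optimal exponent for each hereditary class
of this kind. We also show that the size bound fails if the neighborhood
complexity is allowed any fixed exponent above one.
\end{abstract}

\section{Introduction}

A basic task in network analysis is to find groups of vertices that are tightly
connected. The strictest such groups are cliques, and a classical approach is
to list all maximal ones. This works well on sparse
graphs~\cite{ELS13}, but an $n$-vertex graph can have $3^{n/3}$ maximal
cliques~\cite{MM65}. The extremal example is a complete multipartite graph with
parts of size three. Here the long list is also uninformative, because the
whole graph is almost a clique.

Alon, Basu, Jain, Kaplan, \L\k{a}cki, and Sullivan~\cite{ABJ26} therefore
suggested merging cliques into dense clusters. A set of vertices is
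\emph{$\eps$-dense} if at most an $\eps$-fraction of its pairs are non-adjacent.
An \emph{$\eps$-aggregator} of a graph is a family of $\eps$-dense sets such
that every clique is a subset of some member. They showed that for fixed $\eps$
every graph has an aggregator of size $n^{O(\log n)}$, and that quasi-polynomial
size is needed for some graphs. This leads to the question of which graph
classes have smaller aggregators, and how fast these can be computed.

Bourneuf, Crane, McKellips, Sullivan, and Thomass\'e~\cite{BCMST26} proved
polynomial bounds for a wide range of classes, among them all hereditary classes
of bounded VC-dimension. Their construction describes each member by a number of
vertices that depends on $\eps$ and on the VC-dimension. Both parameters
therefore appear in the exponent. For cographs they gave a different algorithm
with running time $n^{O(1/\eps)}$.

Cographs are the graphs of \emph{twin-width} zero. Twin-width was introduced by
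Bonnet, Kim, Thomass\'e, and Watrigant~\cite{BKTW22}. It is bounded on planar
graphs, on classes of bounded clique-width, and on many other classes, and it is
certified by a so-called contraction sequence. Graphs of bounded twin-width have
bounded VC-dimension, so they have polynomial aggregators, with an exponent
that depends on the twin-width. Bourneuf et al.\ asked whether this dependence
can be removed~\cite[Open Question~10]{BCMST26}:
\begin{quote}
Given an $n$-vertex graph and a contraction sequence showing that its twin-width
is at most $k$, can an $\eps$-aggregator be computed in time
$f(k)\cdot n^{g(1/\eps)}$?
\end{quote}
They also asked when a \emph{given} clique can be mapped to a member of a fixed
polynomial-size aggregator faster than by building the whole aggregator, and
showed that this is possible for cographs.

Some dependence of the exponent on $\eps$ is unavoidable. Let $K_j(t)$ be the
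complete $j$-partite graph with $t$ vertices in each part. It has $t^j$ maximal
cliques. If $j<1/\eps$, then all its $\eps$-dense sets have bounded size, so
every aggregator has $\Omega(t^j)$ members. We will see that in a large family
of graph classes this is the only reason for aggregators to be large.

\paragraph{Results.}
The only property of twin-width that we use is that there are few different
neighborhoods. A class has \emph{linear neighborhood complexity} if the vertices
of its graphs have $O(|A|)$ different neighborhoods in every vertex set $A$. It
has \emph{almost linear neighborhood complexity} if this number is
$O(|A|^{1+\delta})$ for every $\delta>0$. Classes of bounded
twin-width~\cite{BFLP24} and of bounded merge-width~\cite{BG25} have linear
neighborhood complexity. It is almost linear for all monadically stable
classes~\cite{DEMMPT24}, which include the nowhere dense ones, and by a recent
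preprint for all monadically dependent classes~\cite{DMMPT26}.

For a class $\cC$, let $\rho(\cC)\in\{0,1,\dots,\infty\}$ be the supremum of all
$j$ such that, for every $t$, some graph of $\cC$ contains $K_j(t)$ as an induced
subgraph. Throughout the paper, $\eps$ and $\gamma$ are rational numbers strictly
between $0$ and $1$.

\begin{theorem}\label{thm:main}
Let $\cC$ be a class with almost linear neighborhood complexity, fix $\eps$ and
$\gamma$, and let $r=\min(\rho(\cC),\floor{1/\eps})$. There is a deterministic
algorithm that computes for every $n$-vertex graph $G\in\cC$ an
$\eps$-aggregator of size $O(n^{r+\gamma})$ in time $O(n^{r+5})$. Given $G$ and a
clique $K$, a member of this aggregator that contains $K$ can be found in time
$O(n^5)$.
\end{theorem}

The hidden constants depend on $\cC$, $\eps$, and $\gamma$. The second part of the
theorem answers the question about a given clique for all these classes. For
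twin-width the algorithm is uniform, and we obtain a positive answer to the open
question above.

\begin{corollary}\label{cor:tww}
There is a computable function $f$ such that, given $k$, $\eps$, and an $n$-vertex
graph of twin-width at most $k$, one can compute an $\eps$-aggregator in time
$f(k,\eps)\,n^{\floor{1/\eps}+5}$. In particular, this is possible in time
$f'(k)\,n^{g(1/\eps)}$ for some functions $f'$ and $g$.
\end{corollary}

No contraction sequence is part of the input. This is useful because it is
NP-hard to decide whether a graph has twin-width at most four~\cite{BBD22}.

Next we ask whether Theorem~\ref{thm:main} can be improved, either by lowering
the exponent or by admitting more neighborhoods. Two simple constructions rule
out both.

\begin{theorem}\label{thm:lower}
Fix $\eps$.
\begin{enumerate}
\item Every infinite hereditary class $\cC$ contains arbitrarily large graphs
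whose $\eps$-aggregators have size $\Omega(n^{j})$, where
$j=\min(\rho(\cC),\ceil{1/\eps}-1)$.
\item For every $\delta>0$ there are a number $\beta>0$ and a class with
neighborhood complexity at most $6|A|^{1+\delta}$, both independent of $\eps$,
such that the class contains arbitrarily large graphs whose $\eps$-aggregators
have size $\Omega(n^{(1+\beta)(\ceil{1/\eps}-1)})$.
\end{enumerate}
\end{theorem}

Suppose that $1/\eps$ is not an integer. Then the optimal exponent for an
infinite hereditary class with almost linear neighborhood complexity is exactly
$\min(\rho(\cC),\floor{1/\eps})$. If $1/\eps$ is an integer and
$\rho(\cC)\ge1/\eps$, our two bounds on the exponent differ by one.

\paragraph{Techniques.}
We order the vertices so that every neighborhood consists of few intervals. Such
orders go back to Welzl~\cite{Wel88,CW89}, and they were used for model checking
in~\cite{DEMMPT24}. We cut the order into blocks. Every vertex is adjacent to all
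or none of a block, except for a few blocks that it \emph{splits}. By averaging,
only a few blocks are split by many vertices. We use this fact twice.

First, we peel off blocks that are split by few vertices, much as one lists
cliques along a degeneracy order~\cite{ELS13}. A clique is then confined to a
small set together with the common neighborhood of one block. After $r$ rounds
we have either confined all cliques to small sets or found $r+1$ blocks that are
completely joined to each other. In the first case we recurse. This step is
responsible for the exponent $r$.

In the second case we obtain a dense set that is only a factor $n^{o(1)}$ smaller
than the current vertex set. We then follow the strategy of Bourneuf et
al.~\cite{BCMST26}, who combine the minimax theorem with VC-approximations in the
spirit of Moran and Yehudayoff~\cite{MY16}. The final branching on vertices of
low degree is taken from~\cite{ABJ26,BCMST26}, and padding a small set with a
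large dense one is also used in~\cite{BCMST26}. These arguments guess many
vertices, which would normally be too expensive. Here the averaging enters again.
Outside a small set of heavy blocks, the neighborhood of a block contains the
neighborhood of each of its vertices and is only slightly larger. We can thus
guess blocks instead of vertices, and there are only $n^{o(1)}$ of them. This is
what removes the VC-dimension from the exponent.

Section~\ref{sec:defs} fixes the notation. In Section~\ref{sec:alg} we develop the
algorithm and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:tww}.
Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}.

\section{Definitions and Notation}\label{sec:defs}

\paragraph{Graphs.}
Graphs $G=(V,E)$ are finite, simple, and given by their adjacency matrices. We
assume $n=|V|\ge2$. We write $N[v]$ for the closed neighborhood of $v$. Note that
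$u\in N[v]$ if and only if $v\in N[u]$. Cliques are non-empty. Two disjoint sets
are \emph{complete} to each other if all edges between them are present. A class
is \emph{hereditary} if it is closed under induced subgraphs.

\paragraph{Dense Sets.}
A set $Z\subseteq V$ is \emph{$\alpha$-dense} if it contains at most
$\alpha\binom{|Z|}2$ non-adjacent pairs. A family of vertex sets \emph{covers}
$X\subseteq V$ if every clique $K\subseteq X$ is a subset of one of its members.
An $\eps$-aggregator is thus a family of $\eps$-dense sets that covers $V$. We put
\[
\eps_0=\frac1{\floor{1/\eps}+1}<\eps .
\]
The gap between $\eps_0$ and $\eps$ lets us add a few arbitrary vertices to an
$\eps_0$-dense set.

\begin{observation}\label{obs:pad}
If $D\neq\emptyset$ is $\alpha$-dense and $|S|\le\sigma|D|$, then $D\cup S$ is
$(\alpha+2\sigma)$-dense.
\end{observation}

Indeed, with $z=|D\cup S|$, at most $|S|(z-1)\le2\sigma\binom z2$ pairs contain a
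vertex of $S$.

\paragraph{Neighborhood Complexity.}
Let $\pi_G(a)$ be the maximum of $|\{N[v]\cap A\mid v\in V\}|$ over all
$A\subseteq V$ with $|A|\le a$. Using open neighborhoods would change this number
by at most $a$.

\begin{definition}
A class $\cC$ has \emph{almost linear neighborhood complexity} if for every
$\delta>0$ there is a $c$ such that $\pi_G(a)\le c\,a^{1+\delta}$ for all $G\in\cC$
and $a\ge1$.
\end{definition}

The \emph{VC-dimension} of $G$ is the largest $d$ with $\pi_G(d)=2^d$. We need the
following two known results. The first is stated for open neighborhoods
in~\cite{BFLP24}, which accounts for the additional summand one.

\begin{proposition}[\cite{BFLP24}]\label{prop:tww}
If $G$ has twin-width at most $k$, then
$\pi_G(a)\le\bigl((k+2)2^{k+1}+1\bigr)a$ for all $a\ge1$.
\end{proposition}

\begin{proposition}[\cite{VC71}]\label{prop:vc}
For all $d$ and $\eta>0$ one can compute an integer $m$ with the following
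property. For every graph of VC-dimension at most $d$ and every probability
distribution $\lambda$ on its vertices, there are $q_1,\dots,q_m$ in the support
of $\lambda$ such that every vertex $x$ satisfies
\[
\Bigl|\,\lambda(N[x])-\tfrac1m\,|\{i\mid q_i\in N[x]\}|\,\Bigr|\le\eta .
\]
\end{proposition}

\paragraph{Orders and Blocks.}
A vertex $v$ \emph{splits} a set $B$ if $B\cap N[v]$ and $B\setminus N[v]$ are both
non-empty. A linear order of $V$ has \emph{crossing number} at most $\Delta$ if
every vertex splits at most $\Delta$ pairs of consecutive vertices. We always take
$\Delta$ to be a positive integer. A \emph{block} of $X\subseteq V$ is an interval
of the order restricted to $X$. Passing to a subsequence does not increase the
number of alternations between $N[v]$ and its complement, which gives the
following.

\begin{observation}\label{obs:split}
If the order has crossing number at most $\Delta$, then every vertex splits at most
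$\Delta$ members of any family of disjoint blocks of $X$.
\end{observation}

\section{Computing Aggregators}\label{sec:alg}

The algorithm first computes an order with a small crossing number $\Delta$
(Section~\ref{sec:order}). In our applications $\Delta=n^{o(1)}$, so we can afford
any fixed power of $\Delta$, even if the exponent is huge.

We then build a search tree whose nodes are vertex sets. Let $R$ be a suitable
power of $\Delta$. At a node $X$ we try to cover $X$ by $R^r$ sets that are smaller
than $X$ by a factor of almost $R$ (Section~\ref{sec:peel}). As long as this
succeeds, the tree grows at a rate that leads to about $n^r$ leaves. When it fails,
we find a dense set of size $\Omega(|X|/R)$. In this situation we can cover $X$ by
$\Delta^{O(1)}$ dense sets and stop (Sections~\ref{sec:approx} and~\ref{sec:leaf}).
The parts are assembled in Section~\ref{sec:tree}.

\subsection{Orders with Few Crossings}\label{sec:order}

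The first lemma is due to Welzl~\cite{Wel88}, see also~\cite{CW89}. We include the
standard reweighting proof, because we need the dependence on $c$ and the running
time.

\begin{lemma}\label{lem:welzl}
Let $c\ge1$ and $\delta\ge0$. If $\pi_G(a)\le c\,a^{1+\delta}$ for all $a\ge1$, then
an order with crossing number $O(c\,n^\delta\log^2n)$ can be computed in time
$O(n^5)$. The hidden constants are absolute.
\end{lemma}

\begin{proof}
Give every vertex weight one and let $P=V$. While $p=|P|\ge2$, choose distinct
$x,y\in P$ for which the total weight of the vertices splitting $\{x,y\}$ is
minimal. Double the weights of these vertices, record the pair $xy$, and delete $x$
from $P$. The recorded pairs form a spanning tree. Weights have $O(n)$ bits, so
brute force takes time $O(n^5)$.

We claim that in each step the doubled vertices carry at most a fraction
\[
\alpha_p=8c\,p^{-1/(1+\delta)}\ln n
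\]
of the total weight. If $p<2c$, then $\alpha_p>1$. Otherwise let
\[
a=\floor{(p/2c)^{1/(1+\delta)}}\ge p^{1/(1+\delta)}/(4c),
\]
and draw $a$ vertices independently with probabilities proportional to their
weights. Since $\pi_G(a)<p$, two vertices of $P$ have the same neighborhood in the
sample. Hence some pair in $P$ is split by no sampled vertex. If every pair were
split by more than a $(2\ln p)/a$ fraction of the weight, this would have
probability at most $\binom p2p^{-2}<1$. As $(2\ln p)/a\le\alpha_p$, the claim
follows.

We have $\alpha_p\le8c\,n^\delta(\ln n)/p$, so the final total weight is at most
\[
n\prod_{p=2}^n(1+\alpha_p)\le n\exp(8c\,n^\delta\ln^2n).
\]
A vertex that splits $j$ recorded pairs has weight $2^j$. Therefore
$j=O(c\,n^\delta\log^2n)$. A depth-first traversal of the tree uses each pair
twice, so ordering the vertices by their first visit at most doubles this bound.
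\end{proof}

From now on we fix a graph $G$ of VC-dimension at most $d$, together with an order
of crossing number at most $\Delta$.

\subsection{Small Sets or a Complete Multipartite Subgraph}\label{sec:peel}

If a clique meets a block $B$, then each of its vertices either splits $B$ or is
adjacent to all of $B$. We would like the first kind of vertices to be few. This
need not hold for every block, but it holds if we remove the blocks in the right
order.

\begin{lemma}\label{lem:peel}
Let $X\subseteq V$ and let $s$ be an integer with $1\le s\le|X|$. In time $O(n^2)$
one can compute at most $|X|/s$ triples $(B,S_B,X_B)$ of subsets of $X$ such that
\begin{enumerate}
\item $|B|=s$ and $|S_B|\le(\Delta+2)s$,
\item $X_B$ is disjoint from $B$ and complete to $B$,
\item the sets $S_B\cup X_B$ cover $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $X$ into $\floor{|X|/s}$ blocks of size $s$ and a remainder $Z$ with $|Z|<s$. We
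remove the blocks one at a time. Suppose that $p$ blocks are left, and let $W$ be
their union. By Observation~\ref{obs:split}, at most $\Delta ps$ pairs consist of a
vertex of $W$ and a remaining block that it splits. Hence some remaining block $B$
is split by at most $\Delta s$ vertices of $W$. We define
\begin{align*}
S_B&=Z\cup B\cup\{v\in W\mid v\text{ splits }B\},\\
X_B&=\{v\in W\setminus B\mid B\subseteq N[v]\}
\end{align*}
and remove $B$. The first two properties are immediate. Keeping one counter per
block gives the running time.

Let $K\subseteq X$ be a clique. If $K\subseteq Z$, then $K$ lies in every $S_B$.
Otherwise let $B$ be the first removed block that meets $K$, and let $W$ be as above
at that time. Then $K\subseteq Z\cup W$. For each $v\in K\cap W$, the set $N[v]$
contains the non-empty set $K\cap B$. So $v$ splits $B$ or $B\subseteq N[v]$, and in
both cases $v\in S_B\cup X_B$.
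\end{proof}

We now apply this lemma repeatedly inside the sets $X_B$. The blocks chosen along
one branch of the recursion are complete to each other.

\begin{lemma}\label{lem:win}
Let $X\subseteq V$, let $j\ge0$ and $s\ge1$ be integers, and let
$b=\max(1,|X|/s)$. In time $O((j+1)b^jn^2)$ one can compute
\begin{enumerate}
\item $j+1$ disjoint, pairwise complete subsets of $X$ of size $s$, or
\item at most $b^j$ subsets of $X$ that cover $X$ and have size at most
$(j+1)(\Delta+2)s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|X|<s$, the family $\{X\}$ is an outcome of the second type. If $|X|\ge s$ and
$j=0$, any $s$ vertices of $X$ are an outcome of the first type.

Otherwise we apply Lemma~\ref{lem:peel} and recurse on every $X_B$ with parameter
$j-1$. If one call returns $j$ pairwise complete sets, we add $B$ to them and obtain
the first outcome. If no call does, we output $S_B\cup S$ for every $B$ and every
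set $S$ returned for $X_B$. These are at most $b\cdot b^{j-1}$ sets of size at most
$(\Delta+2)s+j(\Delta+2)s$.

Every clique $K\subseteq X$ lies in some $S_B\cup X_B$. The set $K\cap X_B$ is empty
or a clique, and each call returns at least one set. So $K\cap X_B$ lies in one of
the sets $S$, and our output covers $X$. There are at most $(j+1)b^j$ calls in total.
\end{proof}

For the right value of $j$, the first outcome yields a large dense set. This is the
only place where the two terms in $\min(\rho(\cC),\floor{1/\eps})$ play a role.

\begin{lemma}\label{lem:dense}
Let $r\ge0$ and $t\ge1$. Assume that $r=\floor{1/\eps}$ or that $G$ has no induced
$K_{r+1}(t)$. From $r+1$ disjoint, pairwise complete sets of size $s$ one can compute
an $\eps_0$-dense set of size at least $(\eps_0/2)^ts$ in time $O((r+1)tn^2)$.
\end{lemma}

\begin{proof}
If $r=\floor{1/\eps}$, we take the union of the sets. Its number of non-adjacent
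pairs is at most
\[
(r+1)\binom s2\le\frac1{r+1}\binom{(r+1)s}2 .
\]

Otherwise we process each of the $r+1$ sets separately. If the current set $Z$ is not
$\eps_0$-dense, then $|Z|\ge2$ and some $v\in Z$ satisfies
$|Z\setminus N[v]|>\eps_0(|Z|-1)\ge\eps_0|Z|/2$. We pick $v$ and replace $Z$ by
$Z\setminus N[v]$. If this can be done $t$ times, the picked vertices form an
independent set of size $t$. That cannot happen in all $r+1$ sets, as we would obtain
an induced $K_{r+1}(t)$. Hence one run stops earlier, with a dense set of the
required size.
\end{proof}

\subsection{Approximating Neighborhoods}\label{sec:approx}

The remaining steps guess many vertices and restrict attention to their
neighborhoods. To make a guess cheap, we replace the neighborhoods by a short list of
approximations. It is essential that these are \emph{supersets}, since we must not
lose a single vertex of a clique.

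\begin{lemma}\label{lem:sketch}
Let $\emptyset\ne X\subseteq V$ and $\tau>0$. In time $O(n^2)$ one can compute a set
$H\subseteq X$ with $|H|\le\tau$ and a family $\cM$ of at most
$2\Delta(|X|/\tau)^2+1$ subsets of $X'=X\setminus H$ such that for every $v\in X'$
there is a set $M(v)\in\cM$ with
\[
N[v]\cap X'\subseteq M(v)\qquad\text{and}\qquad|M(v)\setminus N[v]|\le\tau .
\]
\end{lemma}

\begin{proof}
Let $b=\max\bigl(1,\floor{\tau^2/(\Delta|X|)}\bigr)$. Cut $X$ into blocks of size $b$,
where the last one may be smaller. Since $b\ge\tau^2/(2\Delta|X|)$, there are at most
$2\Delta(|X|/\tau)^2+1$ blocks.

A block is \emph{heavy} if more than $\tau$ vertices of $X$ split it. Let $H$ be the
union of the heavy blocks. If $b=1$, no block can be split and $H$ is empty. Otherwise
Observation~\ref{obs:split} shows that there are at most $\Delta|X|/\tau$ heavy blocks,
and so $|H|\le b\Delta|X|/\tau\le\tau$.

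For a vertex $v$ in a block $B$ that is not heavy, put
\[
M(v)=\{x\in X'\mid N[x]\cap B\neq\emptyset\}.
\]
This set depends only on $B$ and contains $N[v]\cap X'$. If $x\in M(v)\setminus N[v]$,
then $N[x]$ meets $B$ and misses $v$. So $x$ splits $B$, and there are at most $\tau$
such vertices.
\end{proof}

Voting among a few members of $\cM$ lets us describe, up to a small error, the vertices
that are adjacent to most of a given distribution. Fix $\eta>0$ and let $m$ be as in
Proposition~\ref{prop:vc}. Let $\cY$ be the family of all sets
\[
\{x\in X'\mid x\in M_i\text{ for at least $j$ indices }i\}
\]
with $M_1,\dots,M_m\in\cM$ and $0\le j\le m$. Then $|\cY|\le(m+1)|\cM|^m$.

\begin{lemma}\label{lem:vote}
For every probability distribution $\lambda$ on $X'$ and every $\alpha\ge0$ there is a
set $Y\in\cY$ such that
\begin{enumerate}
\item $Y$ contains every $x\in X'$ with $\lambda(N[x])\ge1-\alpha$,
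\item all but at most $m\tau$ vertices $x\in Y$ satisfy
$\lambda(N[x])\ge1-\alpha-2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $q_1,\dots,q_m\in X'$ by Proposition~\ref{prop:vc}. Define $Y$ by $M_i=M(q_i)$
and $j=\max(0,\ceil{(1-\alpha-\eta)m})$. If $x\in X'$ and $\lambda(N[x])\ge1-\alpha$,
then $q_i\in N[x]$ for at least $j$ indices. For each of them
$x\in N[q_i]\cap X'\subseteq M_i$, so $x\in Y$.

At most $m\tau$ vertices lie in one of the sets $M_i\setminus N[q_i]$. Every other
$x\in Y$ has $q_i\in N[x]$ for at least $j$ indices, and hence
$\lambda(N[x])\ge j/m-\eta\ge1-\alpha-2\eta$.
\end{proof}

\subsection{Covering with the Help of a Large Dense Set}\label{sec:leaf}

In this section we are given a non-empty set $X$ and a non-empty $\eps_0$-dense set
$D_0$. Our goal is to cover $X$ by a number of $\eps$-dense sets that is polynomial in
$\Delta$ and $|X|/|D_0|$. We use the constants
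\[
\ell=\frac2{\eps_0},\qquad \eta=\frac1{24\ell},\qquad \zeta=\frac\eps6,\qquad
\sigma=\frac{\eps-\eps_0}4,\qquad
\kappa=\min\Bigl(\frac\eta m,\frac{\zeta\sigma}2\Bigr),
\]
where $m$ is obtained from $d$ and $\eta$ by Proposition~\ref{prop:vc}. They depend only
on $d$ and $\eps$, and $\ell\ge4$ is an integer. Let $H$, $X'$, $\cM$, and $\cY$ be as in
Section~\ref{sec:approx} for $\tau=\kappa|D_0|$.

We first confine every clique to a set that is only a constant factor larger than some
dense set. The use of the minimax theorem is adapted from~\cite{BCMST26}.

\begin{lemma}\label{lem:minimax}
In time $O(\ell\,|\cY|^\ell n^3)$ one can compute an $\eps_0$-dense set $D$ with
$|D|\ge|D_0|$ such that every clique $K\subseteq X'$ is contained in an intersection of
$\ell$ members of $\cY$ whose size is at most $2\ell|D|$.
\end{lemma}

\begin{proof}
The algorithm tries all $Y_1,\dots,Y_{\ell-1}\in\cY$ and all $p\in\{1,\dots,n\}$. It
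sets $X_1=X'$ and $X_{i+1}=X_i\cap Y_i$, and then chooses sets
$U_\ell,U_{\ell-1},\dots,U_1$ in this order. With
$W_i=U_{i+1}\cup\dots\cup U_\ell$, the set $U_i$ consists of $p$ vertices of
$X_i\setminus W_i$ that have the fewest non-neighbors in $W_i$. An attempt is abandoned
if there are not enough vertices. We let $D$ be the largest $\eps_0$-dense set among
$D_0$ and the resulting unions $U_1\cup\dots\cup U_\ell$.

Fix a clique $K\subseteq X'$ and call $Y\in\cY$ \emph{valid} if $K\subseteq Y$. The set
$X'$ itself is valid. Let $u$ be the minimum size of an intersection of $\ell$ valid
sets, which need not be distinct. We have to show that $u\le2\ell|D|$, so we may assume
$u>2\ell|D_0|$. Put $p=\floor{u/(2\ell)}$. Then $p\ge|D_0|$, and therefore
\begin{equation}\label{eq:error}
m\tau\le\eta|D_0|\le\eta p\le\eta u .
\end{equation}

We construct valid sets $Y_1,\dots,Y_{\ell-1}$ for which the attempt with this $p$
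succeeds. Suppose that $Y_1,\dots,Y_{i-1}$ have been chosen, where $i<\ell$. Let
$\Lambda$ be the set of distributions on $X_i$ that give every vertex probability at
most $1/u$.

Consider any distribution $\nu$ on $K$. Every $x\in K$ has $\nu(N[x])=1$, so
Lemma~\ref{lem:vote} with $\alpha=0$ yields a valid set $Y$. By the definition of $u$ we
have $|X_i\cap Y|\ge u$. The uniform distribution $\lambda$ on $X_i\cap Y$ thus belongs
to $\Lambda$, and by~\eqref{eq:error} it satisfies
\[
\Pr_{x\sim\lambda,\ v\sim\nu}\bigl[x\notin N[v]\bigr]\le2\eta+\frac{m\tau}u\le3\eta .
\]
This probability is bilinear in $(\lambda,\nu)$, and $\Lambda$ is convex and compact. By
von Neumann's minimax theorem, a single $\lambda_i\in\Lambda$ satisfies the bound for
all $\nu$. In particular, $\lambda_i(N[v])\ge1-3\eta$ for every $v\in K$. We apply
Lemma~\ref{lem:vote} to $\lambda_i$ with $\alpha=3\eta$ and call the result $Y_i$. This
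set is valid, and all but $m\tau$ of its vertices $x$ satisfy
$\lambda_i(N[x])\ge1-5\eta$.

Now consider the greedy choice for these sets. Since $|X_\ell|\ge u\ge p$, the set
$U_\ell$ exists. Let $i<\ell$. We have $W_i\subseteq X_{i+1}\subseteq Y_i$ and
$|W_i|\ge p$, so~\eqref{eq:error} gives
\[
\mathop{\mathbb E}_{y\sim\lambda_i}|W_i\setminus N[y]|
=\sum_{x\in W_i}\bigl(1-\lambda_i(N[x])\bigr)
\le5\eta|W_i|+m\tau\le6\eta|W_i| .
\]
By Markov's inequality, the vertices $y$ with $|W_i\setminus N[y]|>24\eta|W_i|$ have
probability at most $1/4$. Moreover, $\lambda_i(W_i)\le\ell p/u\le1/2$. The remaining
vertices of $X_i$ have probability at least $1/4$, so there are at least $u/4\ge p$ of
them. Hence $U_i$ exists, and each of its vertices has at most $24\eta|W_i|$
non-neighbors in $W_i$.

The number of non-adjacent pairs in $U_1\cup\dots\cup U_\ell$ is therefore at most
\[
\ell\binom p2+24\eta\,p^2\binom\ell2
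\le\Bigl(\frac1\ell+24\eta\Bigr)\binom{\ell p}2=\eps_0\binom{\ell p}2 .
\]
It follows that $|D|\ge\ell p\ge u/4$, and so $u\le4|D|\le2\ell|D|$.
\end{proof}

Only a constant factor remains to be gained. For this it is enough to branch on
vertices of low degree a constant number of times.

\begin{lemma}\label{lem:leaf}
From $d$ and $\eps$ one can compute a number $g_0$ with the following property. If
$L\ge2$ and $|X|\le L|D_0|$, then a family of at most $(\Delta L)^{g_0}$ sets that are
$\eps$-dense and cover $X$ can be computed in time $O((\Delta L)^{g_0}n^3)$.
\end{lemma}

\begin{proof}
Let $D$ be the set from Lemma~\ref{lem:minimax}. Note that
\begin{equation}\label{eq:tau}
|H|\le\tau\le\frac{\zeta\sigma}2\,|D|\le\sigma|D| .
\end{equation}
We output $D\cup H$, which is $\eps$-dense by Observation~\ref{obs:pad}. This takes care
of the cliques inside $H$. Then we call the following procedure on every intersection $S$
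of $\ell$ members of $\cY$ with $|S|\le2\ell|D|$.

If $|S|\le\sigma|D|$, we output $D\cup S\cup H$. By Observation~\ref{obs:pad}
and~\eqref{eq:tau} this set is $(\eps_0+4\sigma)$-dense, that is, $\eps$-dense.

If $|S|>\sigma|D|$, then $\tau<\zeta|S|/2$ by~\eqref{eq:tau}. We define
\[
S^+=\bigl\{v\in S\bigm| |S\setminus N[v]|\le\zeta|S|\bigr\}
\]
and do both of the following.
\begin{itemize}
\item We recurse on each of the at most $|\cM|$ different sets $S\cap M(v)$ with
$v\in S\setminus S^+$. Such a set has size at most
$(1-\zeta)|S|+\tau\le(1-\zeta/2)|S|$.
\item If $|S^+|\le|S|/2$, we recurse on $S^+$. Otherwise we output $S^+\cup H$. In this
case $S^+$ has at most $\zeta|S||S^+|/2\le\zeta|S^+|^2$ non-adjacent pairs, so it is
$4\zeta$-dense. As $|H|\le\tau\le\zeta|S^+|$, the set $S^+\cup H$ is $6\zeta$-dense, that
is, $\eps$-dense.
\end{itemize}
A clique inside $S$ either lies in $S^+$ or contains a vertex $v\in S\setminus S^+$, and
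in the latter case it lies in $S\cap M(v)$. By induction, the call on $S$ outputs a
superset of $K'\cup H$ for every clique $K'\subseteq S$. For a clique $K\subseteq X$ that
is not contained in $H$, we apply this to $K'=K\setminus H$ and the set $S$ provided by
Lemma~\ref{lem:minimax}. Hence the output covers $X$.

Every recursive call shrinks $S$ to at most $(1-\zeta/2)|S|$ vertices. The recursion
therefore has depth at most $h=\ceil{(2/\zeta)\ln(2\ell/\sigma)}$, and the number of
outputs is at most
\[
1+|\cY|^\ell(|\cM|+2)^h .
\]
We have $|\cM|\le2\Delta(L/\kappa)^2+1$ and $|\cY|\le(m+1)|\cM|^m$. The numbers $\ell$,
$m$, $h$, and $\kappa$ depend only on $d$ and $\eps$, and $\Delta L\ge2$. This gives the
bounds on the size and on the running time.
\end{proof}

\subsection{Iterated Shrinking}\label{sec:tree}

We can now build the search tree. The following theorem holds for arbitrary graphs and
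orders. The VC-dimension affects only the exponent of $\Delta$.

\begin{theorem}\label{thm:tech}
From $d$, $t$, $\eps$, and $\gamma$ one can compute a number $g$ with the following
property. Let $G$ be a graph of VC-dimension at most $d$, given with an order of crossing
number at most $\Delta$. Let $0\le r\le\floor{1/\eps}$, and assume that
$r=\floor{1/\eps}$ or that $G$ has no induced $K_{r+1}(t)$.

Then an $\eps$-aggregator $\cA$ of size at most $(2\Delta)^gn^{r+\gamma}$ can be computed
in time $O((2\Delta)^gn^{r+\gamma+3})$. For a given clique, a member of $\cA$ containing
it can be found in time $O((2\Delta)^gn^3)$ without computing $\cA$.
\end{theorem}

\begin{proof}
Let
\[
a=\ceil{r/\gamma}+2,\qquad F=(r+1)(\Delta+2),\qquad R=(2F)^a,\qquad L=(2/\eps_0)^tR .
\]
We define a rooted tree whose nodes are labeled with non-empty vertex sets. The root has
label $V$. Every leaf $X$ also receives an $\eps_0$-dense set $D_0$ with $|X|\le L|D_0|$.

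If $|X|<R$, then $X$ is a leaf and $D_0$ is a single vertex. Otherwise we apply
Lemma~\ref{lem:win} with $j=r$ and $s=\ceil{|X|/R}\le2|X|/R$. If it returns $r+1$ pairwise
complete sets, then $X$ is a leaf. Lemma~\ref{lem:dense} provides $D_0$, and
$|D_0|\ge(\eps_0/2)^t|X|/R=|X|/L$. If it returns a cover, the non-empty members of this
cover become the children of $X$. There are at most $R^r$ children, and each has size at
most
\[
Fs\le\frac{2F|X|}R=\frac{|X|}{R^{1-1/a}} .
\]

Let $h$ be the depth of the tree. If $h\ge1$, some inner node at depth $h-1$ has size at
least $R$ and at most $n/R^{(h-1)(1-1/a)}$. Therefore $R^{h(1-1/a)}\le n$, which also holds
for $h=0$. It follows that $h\le\log_2n$ and that the number of leaves is at most
\[
R^{rh}\le n^{ra/(a-1)}\le n^{r+\gamma}.
\]

We let $\cA$ be the union of the families that Lemma~\ref{lem:leaf} computes at the
leaves. A clique that lies in an inner node also lies in one of its children. So every
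clique lies in a leaf, and $\cA$ is an $\eps$-aggregator.

Both $R$ and $L$ are bounded by a power of $2\Delta$ whose exponent is computable from $t$,
$\eps$, and $\gamma$. For a suitable $g$, the construction of the tree thus takes time
$O((2\Delta)^gn^2)$ per node. Each leaf contributes at most $(2\Delta)^g$ sets and takes
time $O((2\Delta)^gn^3)$. As the tree has at most $(h+1)n^{r+\gamma}$ nodes, the bounds for
$\cA$ follow.

We break all ties by a fixed rule, so the tree does not depend on the order in which it is
explored. Given a clique $K$, we start at the root and always move to the first child that
contains $K$. At the leaf we compute the family of Lemma~\ref{lem:leaf} and return its first
member containing $K$. This visits at most $1+\log_2n$ nodes.
\end{proof}

To obtain the main result, we make the crossing number so small that its $g$th power is
negligible. This is possible because $g$ does not depend on the order.

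\begin{rethm}{\ref{thm:main}}
Let $\cC$ be a class with almost linear neighborhood complexity, fix $\eps$ and $\gamma$,
and let $r=\min(\rho(\cC),\floor{1/\eps})$. There is a deterministic algorithm that computes
for every $n$-vertex graph $G\in\cC$ an $\eps$-aggregator of size $O(n^{r+\gamma})$ in time
$O(n^{r+5})$. Given $G$ and a clique $K$, a member of this aggregator that contains $K$ can
be found in time $O(n^5)$.
\end{rethm}

\begin{proof}
Since $\pi_G(a)=O(a^2)$ on $\cC$, the VC-dimension of its graphs is bounded by some $d$. If
$r<\floor{1/\eps}$, then $r=\rho(\cC)$, and we choose $t$ such that no graph of $\cC$ has an
induced $K_{r+1}(t)$. Otherwise we let $t=1$.

Let $g\ge1$ be the number that Theorem~\ref{thm:tech} gives for $d$, $t$, $\eps$, and
$\gamma/2$. We apply Lemma~\ref{lem:welzl} with $\delta=\gamma/(4g)$. In time $O(n^5)$ it
returns an order whose crossing number $\Delta$ satisfies
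\[
(2\Delta)^g=O(n^{\gamma/4}\log^{2g}n)=O(n^{\gamma/2}).
\]
All claims now follow from Theorem~\ref{thm:tech}.
\end{proof}

For twin-width it remains to check that all constants can be computed from $k$ and $\eps$.

\begin{recor}{\ref{cor:tww}}
There is a computable function $f$ such that, given $k$, $\eps$, and an $n$-vertex graph of
twin-width at most $k$, one can compute an $\eps$-aggregator in time
$f(k,\eps)\,n^{\floor{1/\eps}+5}$. In particular, this is possible in time
$f'(k)\,n^{g(1/\eps)}$ for some functions $f'$ and $g$.
\end{recor}

\begin{proof}
Let $c=(k+2)2^{k+1}+1$. By Proposition~\ref{prop:tww} we have $\pi_G(a)\le ca$. A positive
VC-dimension $d$ satisfies $d^2/2\le2^d\le cd$, so $d\le2c$. Lemma~\ref{lem:welzl} with
$\delta=0$ gives an order with $\Delta=O(c\log^2n)$.

We apply Theorem~\ref{thm:tech} with $r=\floor{1/\eps}$, $t=1$, and $\gamma=1/2$. For every
$x\ge1$ we have $(\ln n)^x\le(2x)^x\sqrt n$. The power of $2\Delta$ in the running time is
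therefore at most $\sqrt n$ times a computable function of $k$ and $\eps$. This proves the
first claim.

For the second claim, let $j=\ceil{1/\eps}$. It suffices to compute a $(1/j)$-aggregator. Let
$f'(x)$ be the maximum of $1$ and all values $f(k',1/j')$ with $k'\le x$ and $2\le j'\le x$.
Since $n\ge2$, we get
\[
f(k,1/j)\le f'(k)\,f'(j)\le f'(k)\,n^{\log_2f'(j)}. \qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both parts of Theorem~\ref{thm:lower} come from the same construction. The \emph{$j$-fold
join} of a graph $H$ consists of $j$ disjoint copies of $H$ that are complete to each other.
If $H$ is sparse and $j<1/\eps$, then the join is just too sparse to contain a large dense
set.

\begin{lemma}\label{lem:join}
Let $1\le j<1/\eps$, and let $H$ be a graph without a cycle of length four. Every
$\eps$-aggregator of the $j$-fold join of $H$ has size
$\Omega\bigl((|V(H)|+|E(H)|)^j\bigr)$, where the constant depends only on $j$ and $\eps$.
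\end{lemma}

\begin{proof}
Consider a set of $z$ vertices, of which $z_i$ lie in the $i$th copy. A graph on $z_i$
vertices without a four-cycle has at most $z_i^{3/2}$ edges~\cite{KST54}. By convexity, the
number of non-adjacent pairs in our set is at least
\[
\sum_{i=1}^j\Bigl(\binom{z_i}2-z_i^{3/2}\Bigr)\ge\frac{z^2}{2j}-\frac z2-z^{3/2}.
\]
As $1/j>\eps$, this exceeds $\eps\binom z2$ once $z$ is larger than some $z_0(j,\eps)$. Every
$\eps$-dense set therefore contains at most $2^{z_0}$ cliques. On the other hand, choosing a
vertex or an edge in each copy gives $(|V(H)|+|E(H)|)^j$ different cliques.
\end{proof}

For the first part we let $H$ be edgeless. For the second part we choose $H$ with large girth,
which keeps the number of neighborhoods small.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In the first part there is nothing to show if $j=0$. Otherwise the hereditary class $\cC$
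contains $K_j(t)$ for every $t$. This is the $j$-fold join of an edgeless graph, and
$j<1/\eps$, so Lemma~\ref{lem:join} applies.

For the second part, let $q=\ceil{1/\delta}$ and $\beta=1/(4q)$. We use two standard facts
about girth~\cite{Bol78}. There are arbitrarily large graphs $H$ with
$\Omega(|V(H)|^{1+\beta})$ edges and no cycle of length at most $4q$. A simple graph on $a$
vertices without cycles of length at most $2q$ has at most $a^{1+1/q}+a$ edges. Our class
consists of all $j$-fold joins of these graphs $H$, for all $j\ge1$. Lemma~\ref{lem:join} with
$j=\ceil{1/\eps}-1$ gives the bound on the aggregators.

It remains to count neighborhoods. Let $A\subseteq V(H)$ have size $a\ge1$. The vertices of $A$
contribute at most $a$ sets $N[v]\cap A$. The vertices outside $A$ with at most one neighbor in
$A$ contribute at most $a+1$. For each remaining vertex we select two of its neighbors in $A$ and
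join them by an auxiliary edge. The auxiliary graph on $A$ is simple and has no cycle of length
at most $2q$, since parallel edges or such a cycle would give a cycle of length at most $4q$ in
$H$. So there are at most $a^{1+1/q}+a$ remaining vertices, and altogether
$\pi_H(a)\le5a^{1+1/q}$.

Now let $A$ be a set of $a\ge1$ vertices in a join, with $a_i$ vertices in the $i$th copy. Every
vertex of a copy with $a_i=0$ is adjacent to all of $A$. In the other copies, $N[v]\cap A$ is
determined by its part inside the copy of $v$. The number of different sets $N[v]\cap A$ is thus
at most
\[
1+\sum_i5a_i^{1+1/q}\le6a^{1+\delta}. \qedhere
\]
\end{proof}

\section{Open Questions}

We close with three questions, starting with the one that appears hardest.

Suppose that $\pi_G(a)\le c\,a^p$ for a fixed $p>1$. Are there aggregators whose exponent depends
only on $p$ and $\eps$, and not on $c$? Theorem~\ref{thm:lower} shows that the exponent cannot
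stay at $\floor{1/\eps}$, and $O(p/\eps)$ is a natural guess. Our method does not give such a
bound. For these classes the crossing number can be a fixed power of $n$, and then the factor
$(2\Delta)^g$ in Theorem~\ref{thm:tech} brings back the VC-dimension.

What is the right exponent if $1/\eps$ is an integer and $\rho(\cC)\ge1/\eps$? It lies between
$1/\eps-1$ and $1/\eps$. A complete multipartite graph with $1/\eps$ equal parts is $\eps$-dense,
but it leaves almost no room for the padding in Observation~\ref{obs:pad}.

Can the factor $n^\gamma$ in Theorem~\ref{thm:main} be replaced by a constant on classes of
bounded twin-width? A contraction sequence may help here, since it provides partitions in which
every vertex splits only a bounded number of parts.

\end{document}
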